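\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ALG}{\mathsf{ALG}}

\title{Lower Bounds for Submodular Function Minimization\\ from the First Mismatch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the two lower bounds of [Chakrabarty, Graur, Jiang and Sidford, FOCS 2022] for submodular function minimization (SFM) on $n$ elements: deterministic algorithms need $\Omega(n\log n)$ evaluation queries, and randomized algorithms with polynomially many queries per round need $\Omega(n/\log n)$ rounds. Our hard function depends only on the size of the query and on the first place where the query differs from a hidden set. Its submodularity is checked in three one-line cases. The query bound then follows by halving, and the round bound by counting transcripts. The function also ties SFM to the \textsc{LeadingOnes} guessing game. As a by-product, a theorem of [Afshani et al., 2019] about that game yields an $\Omega(n\log\log n)$ query lower bound for randomized SFM.
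\end{abstract}

\section{Introduction}

A function $F:2^V\to\R$ on an $n$-element set $V$ is \emph{submodular} if the gain from adding an element to a set never increases as the set grows. In submodular function minimization (SFM), an algorithm asks an \emph{evaluation oracle} for values $F(S)$ and has to output a set of least value. We study two costs: the number of queries, and the number of rounds when polynomially many queries may be asked at once. Neither cost may depend on the range of $F$.

It is known that $O(n^2\log n)$ queries, arranged in $O(n\log n)$ rounds, are enough \cite{J21}. Recently the same number of queries was achieved in polynomial time \cite{EN26}. Lower bounds have come more slowly. For queries, a bound of $n$ \cite{H08} was raised to $2n$ in \cite{GPRW20}. For rounds, a bound of $\Omega(\log n/\log\log n)$ \cite{BS20} was raised to $\tilde\Omega(n^{1/3})$ in \cite{CCK21}. Chakrabarty, Graur, Jiang and Sidford \cite{CGJS22} then proved bounds of $\Omega(n\log n)$ queries and $\Omega(n/\log n)$ rounds from one recursive construction. To our knowledge, theirs has remained the only proof of either bound. Most of it is spent showing that the construction is submodular.

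\subsection{Our Results}

We reprove both main theorems of \cite{CGJS22}, with the constants stated there. Throughout, $V$ is any set of $n\ge2$ elements and logarithms are to base $2$.

\begin{theorem}[Deterministic query lower bound]\label{thm:det}
For every deterministic SFM algorithm $\ALG$ there is a submodular $F:2^V\to\R$ on which $\ALG$ makes at least $\frac12\log(n!)\ge\frac n2\log\frac n4$ queries.
\end{theorem}

\begin{theorem}[Parallel lower bound]\label{thm:par}
Let $C\ge2$, and let $\ALG$ be a possibly randomized algorithm that makes at most $n^C$ queries per round. There is a submodular $F:2^V\to\R$ such that the probability that $\ALG$ outputs a minimizer of $F$ in fewer than $\frac{n}{2C\log n}$ rounds is at most $2^{-n/10}$.
\end{theorem}

The complete proofs are in Sections~\ref{sec:prelim}--\ref{sec:par} and use no outside results. The probability in Theorem~\ref{thm:par} is exponentially small, whereas the one in \cite{CGJS22} is inverse polynomial.

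It was left open in \cite{CGJS22} whether randomized algorithms need a super-linear number of queries. Our function answers this through a short reduction.

\begin{corollary}[Randomized query lower bound]\label{cor:rand}
A randomized algorithm that minimizes every submodular function on $V$ with probability at least $2/3$ makes $\Omega(n\log\log n)$ queries in the worst case.
\end{corollary}

The hard part of this corollary is a theorem of Afshani, Agrawal, Doerr, Doerr, Larsen and Mehlhorn \cite{AAD+19}, which we cite. It plays no role in the two theorems.

\subsection{Our Techniques}

\noindent\textbf{Recap of the Previous Construction.}
In \cite{CGJS22}, the ground set is cut into hidden blocks of size $2r$, and half of each block belongs to the minimizer. The value of a query $S$ is decided by the first block that $S$ gets wrong. Taking $r=1$ gives the query bound. Taking $r=\Theta(\log n)$ gives the round bound, since one round is then unlikely to guess a whole block.

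On a block, $S$ may equal the hidden half, lie inside it, contain it, or be incomparable with it. Moreover, two wrong sets may have a correct union or intersection. Each layer of the construction handles this by adding three terms at three scales: a matroid-based function, a correction proportional to plus or minus the number of elements of $S$ in later blocks, and the next layer. Submodularity of a layer is an analysis of ten cases, followed by an induction over the layers.

\medskip\noindent\textbf{Ideas Behind our Construction.}
We keep three ideas from \cite{CGJS22}: the first error decides the value, the scales decay geometrically, and the sign of the error sets the sign of a cardinality term. What we drop is the blocks. Our function can be viewed as a degenerate form of theirs, with different coefficients, in which each layer is one element that is either in the minimizer or out of it.

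There is only one way to be wrong about one element. So the matroid-based term and the interplay of three scales disappear, and with them the case analysis. A single element is easy to guess, but this does no harm: a run of $\Theta(\log n)$ consecutive elements is as hard to guess as a block, and the function does not need to know where the runs begin.

The resulting oracle essentially reports the position of the first mismatch between the query and a hidden set. This also shortens the parallel argument. The ordering of the elements can be public, and all answers in a round are determined by the answer to the query that got furthest. A round therefore conveys only $O(\log n)$ bits, while $n$ bits have to be learned. No round-by-round conditioning is needed.

For the query bound, the ordering is hidden and the minimizer consists of the elements in odd positions. The adversary hides two elements at a time by halving a candidate set. This adversary is not new: it is used in \cite{CGJS22}, and a version of it appears earlier in \cite{AAD+19}.

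\medskip\noindent\textbf{Limitations and Open Questions.}
Like the functions of \cite{CGJS22}, ours have exponential range (see Remark~\ref{rem:range}), so they say little about SFM with polynomially bounded integer values. Also, the position of the first mismatch can be read off from a query and its value. Hence the algorithms of \cite{AAD+19} minimize our functions with $O(n\log n)$ deterministic queries, or $O(n\log\log n)$ expected queries. A lower bound of $n^{1+c}$ would need different functions.

\subsection{Further Related Work}

Finding a hidden string from the length of its common prefix with each query is the \textsc{LeadingOnes} problem of black-box optimization. Its query complexity was studied for a known ordering of the coordinates in \cite{DJW06}. For a hidden ordering, \cite{AAD+19} shows that it is $\Theta(n\log n)$ deterministically and $\Theta(n\log\log n)$ with randomization. Round lower bounds for a restricted class of parallel algorithms, the unary unbiased ones, appear in \cite{LS19}. Our proof of Theorem~\ref{thm:par} is the standard leaf count for decision trees. The contribution here is the observation that this game is itself an instance of SFM, once the sign of the mismatch is revealed.

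\section{Preliminaries}\label{sec:prelim}

For $v\notin S$ we write $S+v:=S\cup\{v\}$ and $\partial_vF(S):=F(S+v)-F(S)$. The symmetric difference of $S$ and $R$ is $S\triangle R$.

\begin{definition}[Submodularity]
A function $F:2^V\to\R$ is submodular if $\partial_vF(Y)\le\partial_vF(X)$ whenever $X\subseteq Y\subseteq V$ and $v\in V\setminus Y$.
\end{definition}

We can pass from $X$ to $Y$ one element at a time, so it is enough to treat $Y=X+u$. The condition then reads
\begin{equation}\label{eq:local}
F(X+u)+F(X+v)\ \ge\ F(X)+F(X+u+v)\qquad\text{for distinct }u,v\notin X,
\end{equation}
which is symmetric in $u$ and $v$.

\section{Our Construction}\label{sec:construction}

Fix an ordering $v_1,\dots,v_n$ of $V$ and a set $R\subseteq V$. The \emph{first mismatch} $k(S)$ of a set $S\neq R$ is the least $k$ with $v_k\in S\triangle R$. We put $k(R):=n+1$. Writing $k=k(S)$, define
\begin{equation}\label{eq:F}
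F(S):=\begin{cases}
0&\text{if }S=R,\\
n^{-k}\,(1+|S|)&\text{if }v_k\in R\setminus S,\\
n^{-k}\,(1+|V\setminus S|)&\text{if }v_k\in S\setminus R.
\end{cases}
\end{equation}

\begin{lemma}[Properties of the construction]\label{lem:main}
For every ordering and every $R$, the function $F$ has the following properties.
\begin{enumerate}
\item (Unique minimizer) $R$ is the only minimizer of $F$.
\item (Locality) $F(S)$ is determined by $S$, by $k(S)$, and, if $k(S)\le n$, by whether $v_{k(S)}\in R$.
\item (Submodularity) $F$ is submodular.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two properties are immediate from \eqref{eq:F}. For the third, let $i<j$ and write $\partial:=\partial_{v_j}$. For any $S$ with $v_j\notin S$ we have two facts.
\begin{itemize}
\item[(a)] If $k(S)=k<j$, then $\partial F(S)=n^{-k}$ when $v_k\in R$, and $\partial F(S)=-n^{-k}$ when $v_k\notin R$. This is because adding $v_j$ leaves the first mismatch unchanged.
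\item[(b)] If $k(S)>i$, then $|\partial F(S)|\le n^{-i}$. Indeed, the set counted in \eqref{eq:F} omits $v_k$, so a set with first mismatch $k$ has value in $[0,n^{1-k}]$. Both $S$ and $S+v_j$ have first mismatch greater than $i$, so both values lie in $[0,n^{-i}]$.
\end{itemize}
Let $X$ contain neither $v_i$ nor $v_j$, and let $Y:=X+v_i$. By the symmetry of \eqref{eq:local}, it suffices to show that $\partial F(Y)\le\partial F(X)$.
\begin{itemize}
\item If $k(X)<i$, then $k(Y)=k(X)$, and $\partial F(Y)=\partial F(X)$ by (a).
\item If $k(X)\ge i$ and $v_i\in R$, then $k(X)=i<k(Y)$, and $\partial F(Y)\le n^{-i}=\partial F(X)$ by (b) and (a).
\item If $k(X)\ge i$ and $v_i\notin R$, then $k(Y)=i<k(X)$, and $\partial F(Y)=-n^{-i}\le\partial F(X)$ by (a) and (b).\qedhere
\end{itemize}
\end{proof}

\section{Lower Bounds}

For the query bound we hide the ordering, and for the round bound we hide only $R$.

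\subsection{Query Lower Bound for Deterministic Algorithms}\label{sec:det}

Given an ordering, take $R:=\{v_1,v_3,v_5,\dots\}$, and call the resulting $F$ \emph{alternating}. Here $v_k\in R$ exactly when $k$ is odd. By locality, the answer to a query $S$ is therefore determined by $S$ and $k(S)$.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
An adversary builds the ordering of an alternating function in phases $j=1,\dots,\lfloor n/2\rfloor$. When phase $j$ starts, $v_1,\dots,v_{2j-2}$ are fixed, and $U$ is set to be the $m:=n-2j+2$ remaining elements. Call an ordering \emph{live} if it starts with the fixed elements and has $v_{2j-1},v_{2j}\in U$. The adversary maintains the invariant that all live orderings are consistent with the answers given so far. It treats a query $S$ as follows.
\begin{itemize}
\item If $|U|\ge3$, it replaces $U$ by the larger of $U\cap S$ and $U\setminus S$, breaking ties arbitrarily. This leaves $|U|\ge2$, and $S$ now contains both or neither of $v_{2j-1},v_{2j}$.
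\item If $|U|=2$, it fixes the elements of $U$ as $v_{2j-1},v_{2j}$, in an order for which $S\cap U\ne\{v_{2j-1}\}$. This ends the phase.
\end{itemize}
In either case, $S$ has a mismatch at position $2j-1$ or $2j$. Also, which of the first $2j$ positions lie in $S$ is the same for all orderings still allowed. So these orderings share the same $k(S)$, and hence the same $F(S)$. The adversary returns this value, and the invariant is preserved.

While a phase is in progress, swapping $v_{2j-1}$ and $v_{2j}$ in a live ordering gives another live ordering with a different unique minimizer. So $\ALG$ cannot stop before the last phase has ended. If phase $j$ takes $q$ queries, then its first $q-1$ queries shrink $U$ from $m$ elements to $2$, each keeping at least half. Thus $m/2^{q-1}\le2$, which gives
\[
q\ \ge\ \log m\ \ge\ \tfrac12\log\bigl(m(m-1)\bigr).
\]
Summing over $m=n,n-2,\dots$, down to $2$ or $3$, we get at least $\frac12\log(n!)$ queries on an ordering consistent with all the answers. Finally, $n!\ge(n/e)^n\ge(n/4)^n$.
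\end{proof}

\subsection{Parallel Lower Bound for Randomized Algorithms}\label{sec:par}

Now fix the ordering once and for all, and write $F_R$ for the function \eqref{eq:F}.

\begin{lemma}[Counting transcripts]\label{lem:count}
A deterministic algorithm that runs for at most $t$ rounds, with at most $Q\ge1$ queries in each, minimizes $F_R$ for at most $(Q(n+1))^t$ sets $R$.
\end{lemma}

\begin{proof}
By adding dummy queries, assume that there are exactly $t$ rounds and that none is empty. Run the algorithm on $F_R$. For each round, record a pair $(a,k)$, where $k$ is the largest first mismatch among the queries of the round and the $a$-th query attains it. There are at most $(Q(n+1))^t$ possible records.

The record determines all answers, by induction on the rounds. The earlier answers determine the queries of the current round. The $a$-th of these queries, together with $k$, tells us which of $v_1,\dots,v_{\min(k,n)}$ lie in $R$. Every query of the round has first mismatch at most $k$, so this determines its first mismatch and, by locality, its answer.

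Hence the algorithm has at most $(Q(n+1))^t$ different outputs. It succeeds on $F_R$ only if it outputs $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
Let $Q:=n^C$, and let $t$ be the largest integer smaller than $\frac{n}{2C\log n}$. Since $n\ge2$, we have $n+1\le n^{1.6}$. Since $C\ge2$, it follows that $Q(n+1)\le n^{1.8C}$, and so $(Q(n+1))^t\le2^{0.9n}$.

Cut $\ALG$ off after $t$ rounds. By Lemma~\ref{lem:count}, for each setting of its random bits it succeeds on at most a $2^{-n/10}$ fraction of the $2^n$ functions $F_R$. By averaging, there is an $R$ on which it succeeds with probability at most $2^{-n/10}$.
\end{proof}

This completes the proofs of both theorems. The rest of the paper is not needed for them.

\begin{remark}[Range]\label{rem:range}
Scaled to integers, $F$ takes values up to $n^n$, while the functions used for the round bound in \cite{CGJS22} have range $2^{O(n)}$. That range is also available here. Let $G(R):=0$, and for $S\ne R$ and $k=k(S)$ let
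\[
G(S):=1+\sum_{j>k}2^{n-j}\cdot\mathbf 1\bigl(S\text{ contains exactly one of }v_k,v_j\bigr)\ \le\ 2^{n-k}.
\]
If $k(S)=k<j$, then $\partial_{v_j}G(S)$ equals $2^{n-j}$ when $v_k\in R$ and $-2^{n-j}$ otherwise. If $k(S)\ge j$, then $|\partial_{v_j}G(S)|\le2^{n-j}$. The same three cases as in Lemma~\ref{lem:main} show that $G$ is submodular. For a fixed ordering, $G(S)$ is determined by $S$ and $k(S)$, so Lemma~\ref{lem:count} and Theorem~\ref{thm:par} hold for $G$ as well.
\end{remark}

\subsection{Query Lower Bound for Randomized Algorithms}\label{sec:rand}

In the \textsc{LeadingOnes} game, the secret is a string $z\in\{0,1\}^m$ together with a permutation $\pi$ of $[m]=\{1,\dots,m\}$. A query $x\in\{0,1\}^m$ receives as its \emph{score} the largest $i\in\{0,\dots,m\}$ such that $x_{\pi(j)}=z_{\pi(j)}$ for all $j\le i$.

\begin{theorem}[\cite{AAD+19}]\label{thm:aad}
Every randomized strategy that identifies $(z,\pi)$ without error makes $\Omega(m\log\log m)$ queries in expectation on some secret.
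\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:rand}]
We may assume that $n=2m$, since for odd $n$ we can add an element that the function ignores. Identify $V$ with $[m]\times\{0,1\}$. Given a secret $(z,\pi)$, let $F$ be the alternating function of the ordering
\[
v_{2i-1}:=(\pi(i),\,z_{\pi(i)}),\qquad v_{2i}:=(\pi(i),\,1-z_{\pi(i)}).
\]
Its minimizer is $R=\{(p,z_p):p\in[m]\}$, which reveals $z$.

Four scores suffice to evaluate $F(S)$. For $c,d\in\{0,1\}$, define a string $x^{cd}$ as follows. Its $p$-th bit is $c$ if $S$ contains neither of $(p,0),(p,1)$, is $d$ if $S$ contains both, and is $b$ if $S$ contains only $(p,b)$. If all four strings score $m$, then $S=R$. Otherwise let $i-1$ be the least of the four scores. Then $i$ is the first index with $S\cap\{v_{2i-1},v_{2i}\}\neq\{v_{2i-1}\}$. So $k(S)=2i$ if $S$ contains both of these elements, and $k(S)=2i-1$ if not. The first alternative holds if and only if exactly one of $x^{00},x^{01}$ scores $i-1$. Thus the scores determine $k(S)$, and hence $F(S)$.

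Suppose that an SFM algorithm makes at most $T$ queries and succeeds with probability at least $2/3$. Simulate it on $F$, test the resulting candidate for $z$ with one more query, and repeat until the candidate scores $m$. This finds $z$ with at most $\frac32(4T+1)$ queries in expectation. The string $z$ with bit $p$ flipped scores $\pi^{-1}(p)-1$, so $m$ further queries find $\pi$. Theorem~\ref{thm:aad} gives $\frac32(4T+1)+m=\Omega(m\log\log m)$, and therefore $T=\Omega(n\log\log n)$.
\end{proof}

\end{document}
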